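# A short proof of Hayes's theorem on ℓᵖ-dimension for equivalence relations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal R$ be a countable measure-preserving equivalence relation on a standard probability space $(X,\mu)$. Let $M=L(\mathcal R)$ and $1\le p<\infty$. The main theorem of Hayes [H3] states that, when $\mathcal R$ is sofic, von Neumann dimension extends to uniformly bounded representations on separable Banach spaces, with the following properties.

- **(P1)** If there is a bounded equivariant map $W\to V$ with dense range, then $\dim V\le\dim W$.
- **(P2)** If $\mathcal R$ is ergodic and $\mu(A)>0$, then $\dim(V,\mathcal R)=\mu(A)\dim(1_AV,\mathcal R_A)$.
- **(P3)** $\dim V\le\dim W+\dim V/W$ for every closed invariant subspace $W$.
- **(P4)** For $p=2$, $\dim H=\dim_MH$ for every closed invariant $H\subset L^2(\mathcal R)^{\oplus\infty}$.
- **(P5)** For $1\le p\le2$, $\dim L^p(\mathcal R)^n=n$.

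These are Properties 1–7 of [H3], with (P1) and (P2) in the form of its Propositions 4.3 and 4.4. Hayes has an upper and a lower dimension, so (P3) has three variants there.

His construction builds on work of Voiculescu [V] and Gournay [G], and on his own theory for sofic groups [H1, H2]. The only previous proof I know is that of [H3]. It obtains invariance through the bounded approximation property, dynamical filtrations and an auxiliary operator dimension. Its computations use two volume estimates, concentration of measure and interpolation.

We first prove the existence theorem in about a page, using a different dimension function that needs no soficity.

**Theorem A.** *For every $\mathcal R$ and every $1\le p<\infty$, the function $D_p$ defined in (1) satisfies (P1)–(P5). It is also additive on finite direct sums.*

We then give a short proof for Hayes's own invariants.

**Theorem B.** *For every sofic approximation and every $1\le p<\infty$, Hayes's $\overline{\dim}$ and $\underline{\dim}$ are independent of the generating sequence, graphing and product norm. Both satisfy (P1), (P2), (P4) and (P5).*

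The idea is that Hayes's almost equivariant maps assemble into exactly equivariant maps into one fixed Banach module. This yields a formula with no auxiliary choices, from which (P1) and (P2) follow formally. Both lower bounds then come from one Gaussian computation.

The final result is an addition, and is not used for Theorems A and B.

**Theorem C.** *For $p\ge2$ we have $\underline{\dim}=\overline{\dim}=D_p$. In this range Hayes's invariants therefore satisfy (P3), are additive on finite direct sums, and do not depend on the sofic approximation.*

Additivity on direct sums was left open in [H3, §4].

**What is not proved.** For Hayes's own invariants with $p<2$, I obtain (P3) only when $W$ has an invariant complement. The proof of [H3, Theorem 4.5] writes $T=(T-\Theta\Xi T)+\Theta\Xi T$, where $\Xi$ is restriction to $W$ and $\Theta$ is a set-theoretic section. It treats the first summand and leaves the rest to the reader. Since $\Theta$ is not linear, a small subspace near the range of $\Xi$ does not evidently give one near the range of $\Theta$, and I could not fill this step. Theorem A has no such exception.

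## 2. Conventions

View the partial bijections $\phi\in[[\mathcal R]]$ as partial isometries in $M$, and let $\mathbb C\mathcal R$ be their span. Write $1_B$ for the identity of $B\subset X$. Let $\tau$ be the trace of $M$. On $M_n(M)$ put $\operatorname{Tr}a=\sum_j\tau(a_{jj})$ and $\|a\|_2=\operatorname{Tr}(a^*a)^{1/2}$. Under $L^2(M)=L^2(\mathcal R)$, the element $\phi$ is the indicator of $\{(\phi y,y)\}$.

A *representation* is a separable Banach space $V$ with a unital $\mathbb C\mathcal R$-module structure, such that the operators $\phi\in[[\mathcal R]]$ are uniformly bounded and each map $\phi\mapsto\phi v$ is $\|\cdot\|_2$-continuous. (Additivity over disjoint unions is implicit in [H3].) We write $\operatorname{Hom}$ for bounded module maps.

A *Hilbert module* is a closed invariant subspace of $L^2(\mathcal R)^{\oplus\infty}$, up to unitary equivalence. We use direct integrals, Kaplansky's density theorem and the following textbook facts [AP, T].

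- Every Hilbert module has the form $\bigoplus_jL^2(M)q_j$ for projections $q_j\in M$, and has dimension $\sum_j\tau(q_j)$. Dimension is additive, and does not increase under bounded module maps with dense range.
- The module generated by $\xi=(\xi_1,\dots,\xi_n)$ has dimension $\operatorname{Tr}q_\xi\le n$, where $q_\xi\in M_n(M)$ is the least projection fixing the column $\xi$.
- If $\mathcal R$ is ergodic and $\mu(A)>0$, every Hilbert module of $\mathcal R_A$ has the form $1_AH$, and $\dim_MH=\mu(A)\dim_{L(\mathcal R_A)}1_AH$.

**Lemma 1.** *Let $\mathcal R$ be ergodic and $\mu(A)>0$. Then $1_AV$ generates $V$. For every Banach $\mathbb C\mathcal R$-module $Z$, restriction maps $\operatorname{Hom}_{\mathcal R}(V,Z)$ onto $\operatorname{Hom}_{\mathcal R_A}(1_AV,1_AZ)$.*

*Proof.* Choose $\psi_1=1_A,\psi_2,\dots,\psi_k\in[[\mathcal R]]$ with domains in $A$ and ranges partitioning $X$. Then $v=\sum_l\psi_l\psi_l^*v$, and $\psi_l^*v\in1_AV$. A module map $T_0$ on $1_AV$ extends to $Tv=\sum_l\psi_lT_0(\psi_l^*v)$. Since $\psi_l^*\phi\psi_j\in[[\mathcal R_A]]$, we have
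$$T\phi v=\sum_{l,j}\psi_l(\psi_l^*\phi\psi_j)T_0(\psi_j^*v)=\phi Tv.\qquad\square$$

## 3. Proof of Theorem A

Disintegrate a Hilbert module over $L^\infty(X)$ as $H=\int^\oplus H(x)\,d\mu(x)$. Let $H_p$ be the space of measurable sections with $\int\|\xi(x)\|^p\,d\mu<\infty$. It is a representation, because each $\phi$ moves fibres isometrically. The projection onto a closed submodule $K\subset H$ commutes with $L^\infty(X)$. It therefore acts fibrewise, and gives a contractive module projection $H_p\to K_p$.

For a submodule $E\subset H_p$, let $[E]$ be the closure of $E\cap H$ in $H$. For $\xi\in E$, the truncations $1_{\{\|\xi(x)\|\le k\}}\xi$ lie in $E\cap H$. Hence $[E]$ is the smallest closed submodule $K$ with $E\subset K_p$. In particular, $E$ and its closure in $H_p$ give the same module. Define
$$D_p(V)=\sup\{\dim_M[TV]:\ H\text{ a Hilbert module},\ T\in\operatorname{Hom}(V,H_p)\}.\tag{1}$$

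**(P1).** If $u:W\to V$ has dense range, then $[TuW]=[TV]$.

**(P2).** We have $(1_AH)_p=1_AH_p$ and $[T1_AV]=1_A[TV]$. Apply Lemma 1 and the compression formula for $\dim_M$.

**(P3).** Given $T$, we may assume $H=[TV]$. Let $P$ be the projection onto $[TW]^\perp$. Then $PT$ vanishes on $W$, so it factors through $V/W$. Also $TV\subset[TW]_p+PTV$, so $H=[TW]\oplus[PTV]$. Thus $\dim_MH\le D_p(W)+D_p(V/W)$. For a direct sum, the maps $T\oplus T'$ give the reverse inequality.

**(P4).** The identity map gives $D_2(H)\ge\dim_MH$. The reverse inequality holds because $\dim_M\overline{TH}\le\dim_MH$.

**(P5).** Put $\Lambda_p=(L^2(\mathcal R))_p$, so that
$$\|f\|_{\Lambda_p}^p=\int\Big(\sum_y|f(x,y)|^2\Big)^{p/2}d\mu(x).$$
By dominated convergence, $\mathbb C\mathcal R$ is dense in both $\Lambda_p$ and $L^p(\mathcal R)$. For $p\le2$, the inclusion $\ell^p\subset\ell^2$ gives a bounded module map $L^p(\mathcal R)^n\to\Lambda_p^n$ with dense range. Hence $D_p(L^p(\mathcal R)^n)\ge n$.

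Conversely, let $e_j\in L^p(\mathcal R)^n$ have $1\in\mathbb C\mathcal R$ in position $j$ and zeros elsewhere. For any $T$ and any $B\subset X$,
$$\int_B\|(Te_j)(x)\|^p\,d\mu=\|T1_Be_j\|^p\le\|T\|^p\mu(B).$$
So each $Te_j$ is a bounded section and lies in $H$. These $n$ vectors generate $[TL^p(\mathcal R)^n]$, which therefore has dimension at most $n$. $\square$

## 4. A formula for Hayes's invariants

### 4.1. The definition

A *sofic approximation* consists of maps $\sigma_i:\mathbb C\mathcal R\to M_{d_i}(\mathbb C)$, with $d_i\to\infty$, that are asymptotically linear, multiplicative and $*$-preserving in normalized Hilbert–Schmidt norm. They satisfy $\sup_i\|\sigma_i(a)\|<\infty$ and $\operatorname{tr}\sigma_i(a)\to\tau(a)$. Each $\sigma_i(\phi)$ is a partial permutation matrix, and each $\sigma_i(1_B)$ is diagonal.

Let $\ell^p_d$ be $\mathbb C^d$ with the $L^p$-norm of the uniform probability measure. Rescaling all maps shows that this normalization does not affect the definition. Hayes makes three choices:

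- a bounded sequence $(v_j)$ generating $V$;
- a *generating set* $\Phi\subset[[\mathcal R]]$, meaning a countable graphing together with projections $1_B$ whose translates generate $L^\infty(X)$;
- a *product norm* $\rho$, meaning a monotone norm on $\ell^\infty(\mathbb N)$ that induces pointwise convergence on bounded sets.

Consider triples $\kappa=(F,m,\delta)$ with $F\subset\Phi$ finite, directed by increasing $F,m$ and decreasing $\delta>0$. Let $V_\kappa$ be the span of the vectors $\phi_1\cdots\phi_kv_j$, where $j\le m$, $0\le k\le m$ and $\phi_l\in F\cup F^*$. Let $\operatorname{Hom}_i(\kappa)$ consist of the linear contractions $t:V_\kappa\to\ell^p_{d_i}$ for which all the corresponding defects
$$t(\phi_1\cdots\phi_kv_j)-\sigma_i(\phi_1)\cdots\sigma_i(\phi_k)tv_j$$
have norm less than $\delta$ after a common set of at most $\delta d_i$ coordinates is set to zero.

Put $\alpha(t)=(tv_1,\dots,tv_m,0,\dots)$. Let $d_iN_i(\kappa,\varepsilon)$ be the least dimension of a subspace $U\subset\ell^\infty(\mathbb N,\ell^p_{d_i})$ with the following property. For each $t\in\operatorname{Hom}_i(\kappa)$ there are $u\in U$ and a set $C$ of at least $(1-\varepsilon)d_i$ coordinates with
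$$\rho\big((\|1_C(\alpha(t)_j-u_j)\|_p)_j\big)<\varepsilon.$$
Then
$$\dim V=\sup_{\varepsilon>0}\ \lim_\kappa\ \operatorname{Lim}_iN_i(\kappa,\varepsilon).$$
Here $\operatorname{Lim}$ is $\limsup$ for $\overline{\dim}$ and $\liminf$ for $\underline{\dim}$; we treat both at once. As in [H3, Lemma 3.8] and [H2, §1], $\kappa$ tends to infinity. We will see that upper and lower limits in $\kappa$ give the same result.

### 4.2. Three elementary reductions

**Linearizing $\sigma_i$.** Choose a linear basis of $\mathbb C\mathcal R$ inside $[[\mathcal R]]$ containing $1$. Let $\pi_i$ be the linear map with $\pi_i(1)=I$ that agrees with $\sigma_i$ on the rest of the basis. Each $\pi_i(a)$ is a finite combination of partial permutation matrices, with coefficients independent of $i$. Moreover, the matrices
$$\pi_i(\phi)-\sigma_i(\phi),\qquad \pi_i(ab)-\pi_i(a)\pi_i(b),\qquad \pi_i(a^*)-\pi_i(a)^*\tag{2}$$
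have $o(d_i)$ nonzero entries. Indeed, they tend to zero in normalized Hilbert–Schmidt norm, and their entries lie in a fixed finite set.

**Approximating partial bijections.** By separability, $\Phi$ contains a countable generating set $\Phi'$. Let $\mathcal A$ be the unital $*$-algebra it generates. Then $\mathcal A\cap[[\mathcal R]]$ is $\|\cdot\|_2$-dense in $[[\mathcal R]]$.

To see this, note that the sets $B$ with $1_B\in\mathcal A$ are dense in the measure algebra. Up to small measure, any $\psi\in[[\mathcal R]]$ is a finite disjoint sum $\sum_kw_k1_{B_k}$ with the $w_k$ words in $\Phi'\cup\Phi'^*$. Approximate the $1_{B_k}$ by projections in $\mathcal A$, and delete the small overlaps of domains and of ranges.

**Removing $\rho$.** For $z\in\mathbb C^d$ put
$$|z|_0=\frac1d\sum_{s=1}^d\min(|z(s)|,1),$$
and for tuples put $|z|_0=\sum_j|z_j|_0$. This gives a metric for convergence in measure. For $0<\beta\le1$, Markov's inequality gives
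$$|z|_0\le\beta^2\ \Longrightarrow\ \text{all }|z_j|\le\beta\text{ outside a common set of at most }\beta d\text{ coordinates}.\tag{3}$$
For $K\subset(\mathbb C^d)^n$, let $\operatorname{wd}_\eta(K)$ be the least value of $\dim U/d$ over subspaces $U$ at $|\cdot|_0$-distance less than $\eta$ from every point of $K$. For $m\ge n$ put
$$K_i^n(\kappa)=\{(tv_1,\dots,tv_n):t\in\operatorname{Hom}_i(\kappa)\}.$$

Given $n$ and $\eta$, choose $\varepsilon$ with $\sum_{j\le n}(\varepsilon+\varepsilon/\rho(1_{\{j\}}))<\eta$. Keeping the first $n$ terms of each sequence gives $\operatorname{wd}_\eta(K_i^n(\kappa))\le N_i(\kappa,\varepsilon)$.

Conversely, given $\varepsilon$, choose $n$ and $\beta\le\min(\varepsilon,1)$ with $\beta\rho(1)+\rho(1_{(n,\infty)})\sup_j\|v_j\|<\varepsilon$. Extending by zero and using (3) gives $N_i(\kappa,\varepsilon)\le\operatorname{wd}_{\beta^2}(K_i^n(\kappa))$.

Since $K_i^n(\kappa)$ decreases as $\kappa$ increases, we conclude that
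$$\dim V=\sup_{n,\eta}\ \inf_{\kappa:\,m\ge n}\ \operatorname{Lim}_i\operatorname{wd}_\eta(K_i^n(\kappa)).\tag{4}$$

### 4.3. The target module

Let $\mathcal B$ be the Banach space of bounded arrays $f=(f_{i\omega})$, with $f_{i\omega}\in\ell^p_{d_i}$ and the supremum norm. Here $i\in\mathbb N$, and $\omega$ ranges over a fixed set of cardinality continuum. Put
$$|f|_0=\limsup_i\sup_\omega|f_{i\omega}|_0,\qquad \mathcal L=\mathcal B/\{f:|f|_0=0\}.$$
Since $|f|_0\le\|f\|$, the null arrays form a closed subspace. So $\mathcal L$ is a Banach space, on which $|\cdot|_0$ gives a weaker metric.

By (2), the rule $af=(\pi_i(a)f_{i\omega})$ makes $\mathcal L$ a $\mathbb C\mathcal R$-module, in which each $\phi$ acts as a contraction. Counting the nonzero entries of $\sigma_i(\phi)-\sigma_i(\psi)$ gives
$$|\phi f-\psi f|_0\le\|\phi-\psi\|_2^2.\tag{5}$$

For $f\in\mathcal L^n$, choose representatives and put $f_i=\{f_{i\omega}\}_\omega\subset(\mathbb C^{d_i})^n$. Define its *rank* by
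$$r(f)=\sup_{\eta>0}\operatorname{Lim}_i\operatorname{wd}_\eta(f_i).$$
By the triangle inequality, this does not depend on the representatives. For $E\subset\mathcal L$, let $r(E)$ be the supremum of $r(f)$ over finite tuples from $E$. Write $\bar r$ for the $\limsup$ version. Clearly $r(E)\le\#E$, and taking direct sums of approximating subspaces gives
$$r(E\cup E')\le r(E)+\bar r(E').\tag{6}$$

**Lemma 2.** *A set $E\subset\mathcal L$ has the same rank as the closed submodule it generates.*

*Proof.* Let $g$ be a tuple from that submodule, and let $\eta>0$. There are a tuple $f$ from $E$ and a matrix $a$ over $\mathbb C\mathcal R$ with $|g-af|_0<\eta$. The linear maps $\pi_i(a)$ are $L$-Lipschitz for $|\cdot|_0$, with $L$ independent of $i$. So for large $i$,
$$\operatorname{wd}_{2\eta}(g_i)\le\operatorname{wd}_\eta(\pi_i(a)f_i)\le\operatorname{wd}_{\eta/L}(f_i).$$
Hence $r(g)\le r(E)$. $\square$

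**Lemma 3.** *Let $E$ be a finite-dimensional normed space, and let $T:E\to\mathcal L$ be linear with $\|T\|<1/2$. There are linear contractions $t_{i\omega}:E\to\ell^p_{d_i}$ such that $(t_{i\omega}v)$ represents $Tv$ for every $v$.*

*Proof.* Lift $T$ linearly to $\widetilde T:E\to\mathcal B$. Take a finite $1/2$-net in the unit sphere of $E$. For $v$ in the net, write $\widetilde Tv=b^v+z^v$ with $\|b^v\|<1/2$ and $|z^v|_0=0$.

By (3), there are $\beta_i\to0$ and sets $C_{i\omega}$, each missing at most $\beta_id_i$ coordinates, on which all $|z^v_{i\omega}|\le\beta_i$ for large $i$. Put $t_{i\omega}v=1_{C_{i\omega}}(\widetilde Tv)_{i\omega}$ for $v\in E$. These arrays still represent $Tv$.

For large $i$ and all $\omega$, we have $\|t_{i\omega}v\|_p\le1/2$ on the net. Thus $\|t_{i\omega}\|\le\frac12+\frac12\|t_{i\omega}\|$, so $\|t_{i\omega}\|\le1$. For the finitely many remaining $i$, use the zero map. $\square$

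**Proposition 4.** *For every choice of $(v_j)$, $\Phi$ and $\rho$,*
$$\dim V=\sup\{r(TV):T\in\operatorname{Hom}(V,\mathcal L)\}.\tag{7}$$

*Proof.* Let $T\in\operatorname{Hom}(V,\mathcal L)$. Scaling does not change $TV$, so assume $\|T\|<1/2$. Put $f=(Tv_1,\dots,Tv_n)$. For $\kappa$ with $m\ge n$, apply Lemma 3 to $T|_{V_\kappa}$.

Since $T$ is equivariant, the finitely many defect arrays of $(t_{i\omega})$ are null. By (3), $t_{i\omega}\in\operatorname{Hom}_i(\kappa)$ for all large $i$ and all $\omega$. Hence $\operatorname{wd}_{2\eta}(f_i)\le\operatorname{wd}_\eta(K_i^n(\kappa))$ for large $i$. Now (4) gives $r(f)\le\dim V$, and Lemma 2 gives $r(TV)\le\dim V$.

Conversely, fix $n$, $\eta$ and $c<\inf_\kappa\operatorname{Lim}_i\operatorname{wd}_\eta(K_i^n(\kappa))$. Choose increasing $\kappa_k=(F_k,n+k,1/k)$ with $\bigcup_kF_k=\Phi'$. Let $k(i)\to\infty$ slowly enough that
$$\operatorname{Lim}_i\operatorname{wd}_\eta(K_i^n(\kappa_{k(i)}))\ge c.$$
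List $\operatorname{Hom}_i(\kappa_{k(i)})$ as $(t_{i\omega})_\omega$, allowing repetitions.

The subspace $\bigcup_kV_{\kappa_k}=\sum_j\mathcal Av_j$ is dense in $V$ by §4.2. For $v$ in it, $t_{i\omega}v$ is defined for all large $i$, and so determines an element $Tv\in\mathcal L$. The map $T$ is a linear contraction. It commutes with $\mathcal A$ because the defect arrays are null. Extend it to $V$ by continuity.

Given $\psi\in[[\mathcal R]]$, choose $\psi_k\in\mathcal A\cap[[\mathcal R]]$ tending to $\psi$. By (5),
$$|T\psi v-\psi Tv|_0\le\|\psi v-\psi_kv\|+\|\psi_k-\psi\|_2^2\to0.$$
Thus $T$ is equivariant. By construction $r(Tv_1,\dots,Tv_n)\ge c$. $\square$

## 5. Proof of Theorem B

### 5.1. The formal properties

The right side of (7) involves none of the three choices. This proves invariance.

For (P1), let $u:W\to V$ have dense range. Lemma 2 gives $r(TV)=r(TuW)\le\dim W$.

For (P2), the compressed sofic approximation is $\sigma_i(1_A)\sigma_i(\cdot)\sigma_i(1_A)$. It acts on the support of $\sigma_i(1_A)$, which has $(\mu(A)+o(1))d_i$ points. Its target module is therefore $1_A\mathcal L$, with an equivalent norm and metric. Approximating subspaces may be projected by $\sigma_i(1_A)$, so its rank $r_A$ satisfies $r=\mu(A)r_A$. By Lemmas 1 and 2,
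$$r(TV)=r(T1_AV)=\mu(A)\,r_A(T1_AV).$$
Take suprema, using the surjectivity in Lemma 1.

Lemma 2 also shows that $\overline{\dim}\,V\le n$ if $V$ has $n$ generators. Together with (6), it shows that if subrepresentations $V_1,V_2,\dots$ generate $V$, then
$$\dim V\le\dim V_1+\sum_{j\ge2}\overline{\dim}\,V_j.\tag{8}$$
This contains all three variants of (P3) when $W$ has an invariant complement.

### 5.2. The lower bound and (P5)

The use of random test vectors comes from [H3]. The next lemma replaces both volume estimates there. For related results on independent variables, see [Ma, §3.2].

**Lemma 5.** *Let $g$ be a standard complex Gaussian vector in $(\mathbb C^d)^n$. Let $0<\theta<1$ and $0<\beta\le\theta/(2n)$. If $\dim U\le(n-\theta)d$, then*
$$\mathbb P\big(|g-u|_0<\beta^2\text{ for some }u\in U\big)\le(2e^n\beta^\theta)^d.$$

*Proof.* For a set $B$ of at most $\beta d$ coordinates, let $Q_B$ be the squared unnormalized Euclidean distance from $g$ to $U+(\mathbb C^B)^n$. By (3), the event implies $Q_B\le\beta^2nd$ for some $B$.

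This subspace has codimension $k\ge\theta d/2$, and $Q_B$ is a sum of $k$ independent exponential variables of mean one. Hence
$$\mathbb P(Q_B\le\beta^2nd)\le e^{nd}\,\mathbb Ee^{-Q_B/\beta^2}=e^{nd}(1+\beta^{-2})^{-k}\le e^{nd}\beta^{\theta d}.$$
There are at most $2^d$ sets $B$. $\square$

**Proposition 6.** *For every $1\le p<\infty$, we have $\underline{\dim}\,\Lambda_p^n\ge n$.*

*Proof.* Let $g=(g_1,\dots,g_n)$ be standard complex Gaussian in $(\mathbb C^{d_i})^n$. Let $\gamma$ be the $L^p$-norm of one scalar coordinate, so $\gamma\ge\sqrt\pi/2$. We claim that for $a\in\mathbb C\mathcal R$,
$$\|\pi_i(a)g_j\|_p\to\gamma\|a\|_{\Lambda_p}\quad\text{in probability}.\tag{9}$$

Write $a=\sum_kc_k\phi_k$, where the $\phi_k$ have disjoint graphs. Then $\sum_y|a(x,y)|^2=h(x)$, where $h=\sum_k|c_k|^2\phi_k\phi_k^*$. For $k\ne l$ we have $\tau(\phi_k^*\phi_l)=0$, so $\sigma_i(\phi_k)$ and $\sigma_i(\phi_l)$ share $o(d_i)$ nonzero entries. Thus, with $o(d_i)$ exceptions, the squared row lengths of $\pi_i(a)$ are the diagonal entries of
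$$h_i=\sum_k|c_k|^2\sigma_i(\phi_k)\sigma_i(\phi_k)^*.$$
These diagonal matrices are uniformly bounded, and their moments converge to those of $h$. Therefore
$$\mathbb E\|\pi_i(a)g_j\|_p^p=\gamma^p\operatorname{tr}(h_i^{p/2})+o(1)\to\gamma^p\|a\|_{\Lambda_p}^p.$$
The rows and columns of $\pi_i(a)$ have boundedly many nonzero entries, all bounded. So each coordinate of $\pi_i(a)g_j$ is a Gaussian of bounded variance, independent of all but boundedly many others. The variance of $\|\pi_i(a)g_j\|_p^p$ is thus $O(1/d_i)$, and Chebyshev's inequality proves (9).

Give $V=\Lambda_p^n$ the sum norm, as (P1) allows, and use the generators $e_1,\dots,e_n,0,\dots$. Fix $\kappa$ with $m\ge n$. On $V_\kappa\subset(\mathbb C\mathcal R)^n$ define
$$t_g(a_1,\dots,a_n)=\frac1{4\gamma}\sum_j\pi_i(a_j)g_j.$$
By (9), with probability tending to one, $\|t_gv\|_p\le1/2$ on a fixed finite $1/2$-net of the unit sphere. In that case $\|t_g\|\le1$. By (2), the defects of $t_g$ vanish outside $o(d_i)$ coordinates. Hence $g/(4\gamma)\in K_i^n(\kappa)$ with probability tending to one.

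Given $\theta\in(0,1)$, choose $\beta\le\theta/(2n)$ with $2e^n\beta^\theta<1$, and put $\eta=\beta^2/(4\gamma)$. Lemma 5 gives $\operatorname{wd}_\eta(K_i^n(\kappa))>n-\theta$ for large $i$. Since $\eta$ does not depend on $\kappa$, formula (4) finishes the proof. $\square$

For $p\le2$, the dense inclusion $L^p(\mathcal R)^n\to\Lambda_p^n$ now gives
$$n\le\underline{\dim}\,\Lambda_p^n\le\underline{\dim}\,L^p(\mathcal R)^n\le\overline{\dim}\,L^p(\mathcal R)^n\le n.$$
This is (P5).

### 5.3. Hilbert modules and (P4)

**Lemma 7.** *Let $p\ge2$, let $f\in\mathcal L^n$, and let $q\in M_n(M)$ be a projection. Suppose that for every $\delta>0$ some contraction $a\in M_n(\mathbb C\mathcal R)$ satisfies $\|a-q\|_2<\delta$ and $|af-f|_0<\delta$. Then $\bar r(f)\le\operatorname{Tr}q$.*

*Proof.* Since $p\ge2$, the vectors $f_{i\omega}$ are bounded in $(\ell^2_{d_i})^n$, say by $R$. Fix $\varepsilon>0$, and take $a$ corresponding to some $\delta<\varepsilon$.

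Let $U_i$ be the spectral subspace of $\pi_i(a)\pi_i(a)^*$ for $[\varepsilon^2,\infty)$. Then $\pi_i(a)f_{i\omega}$ is within $\varepsilon R$ of $U_i$ in Hilbert norm. So $\operatorname{wd}_{(1+nR)\varepsilon}(f_i)\le\dim U_i/d_i$ for large $i$.

For $x\ge0$ we have $1_{[\varepsilon^2,\infty)}(x)\le x+\varepsilon^{-2}|x-x^2|$. With $b=aa^*$, convergence of moments therefore gives
$$\limsup_i\frac{\dim U_i}{d_i}\le\operatorname{Tr}b+\varepsilon^{-2}\operatorname{Tr}|b-b^2|.$$
As $\delta\to0$, the contractions $b$ tend to $q$ in $\|\cdot\|_2$, so the right side tends to $\operatorname{Tr}q$. Finally let $\varepsilon\to0$. $\square$

**Proposition 8.** *For $p\ge2$ and every Hilbert module $H$, we have $\underline{\dim}\,H_p=\overline{\dim}\,H_p=\dim_MH$.*

*Proof.* For a projection $q\in M$, the representation $(L^2(M)q)_p=\Lambda_pq$ is generated by the vector $q$. Kaplansky's theorem gives contractions $a\in\mathbb C\mathcal R$ with $\|a-q\|_2\to0$. Then $aq\to q$ in $L^2(M)$. The convergence also holds in $\Lambda_p$, since the fibre norms of an element of $M$ are bounded by its operator norm. Lemma 7 applied to $f=Tq$, together with Lemma 2, gives $\overline{\dim}\,\Lambda_pq\le\tau(q)$.

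Write $H=\bigoplus_jL^2(M)q_j$. By (8), $\overline{\dim}\,H_p\le\sum_j\tau(q_j)$.

For the lower bound, put $Z_n=\bigoplus_{j\le n}\Lambda_pq_j$, a quotient of $H_p$. We have $\Lambda_p^n=Z_n\oplus\bigoplus_{j\le n}\Lambda_p(1-q_j)$. Proposition 6 and (8) give
$$n\le\underline{\dim}\,Z_n+\sum_{j\le n}(1-\tau(q_j)).$$
Hence $\underline{\dim}\,H_p\ge\sum_{j\le n}\tau(q_j)$ for every $n$. $\square$

The case $p=2$ is (P4). This completes the proof of Theorem B.

## 6. Proof of Theorem C

Let $p\ge2$, so that $H_p\subset H$.

**Lower bound.** Take $T\in\operatorname{Hom}(V,H_p)$ with $H=[TV]$. Let $\xi$ be a section bounded by $1$, and choose $\xi_k\in TV$ tending to $\xi$ in $H$. By bounded convergence, $1_{\{\|\xi_k(x)\|\le2\}}\xi_k\to\xi$ in $H_p$. So $TV$ is dense in $H_p$. Now (P1) and Proposition 8 give $\underline{\dim}\,V\ge\dim_MH$. Thus $\underline{\dim}\,V\ge D_p(V)$.

**Upper bound.** Fix a contraction $T\in\operatorname{Hom}(V,\mathcal L)$ and a column $v\in V^n$. By (7), it suffices to show $\bar r(Tv)\le D_p(V)$.

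Let $q\in M_n(M)$ be the supremum of the projections $q_{T'v}$, over all $H$ and all $T'\in\operatorname{Hom}(V,H_p)$. Taking direct sums shows that this family is upward directed. Hence $\operatorname{Tr}q\le D_p(V)$.

Let $p^*$ be the exponent conjugate to $p/2$. Let $\mathcal S$ be the set of positive semidefinite sesquilinear forms $s$ on $V$ satisfying
$$s(au,u')=s(u,a^*u'),\qquad s(hu,u)\le\|h\|_{p^*}\|u\|^2,$$
for all $a\in\mathbb C\mathcal R$ and all simple functions $h\ge0$ on $X$. This set is convex and compact under pointwise convergence.

*Step 1. For each $u\in V$, some $s\in\mathcal S$ has $|Tu|_0^2\le s(u,u)$.*

Choose indices $\omega_i$ and a nonprincipal ultrafilter along which $|(Tu)_{i\omega_i}|_0\to|Tu|_0$. Let $Y$ be the ultraproduct of the uniform probability spaces $\{1,\dots,d_i\}$ [L]. On $Y$, the integral of the pointwise ultralimit of uniformly bounded functions is the ultralimit of their integrals.

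Put $Jf((y_i))=\lim f_{i\omega_i}(y_i)$. Applying this fact to $\min(|f_{i\omega_i}|^p,k)$ and to $\min(|f_{i\omega_i}|,1)$ shows that $J:\mathcal L\to L^p(Y)$ is a well-defined contraction, and that $\int\min(|JTu|,1)=|Tu|_0$.

By (2), the $\sigma_i$ induce a $*$-representation of $\mathbb C\mathcal R$ on $L^2(Y)$ for which $J$ is equivariant. A simple function $h$ acts as multiplication by a function with the same distribution. By Hölder's inequality, $s=\langle JT\cdot,JT\cdot\rangle$ lies in $\mathcal S$, and it has the required property.

Now fix $\delta>0$. Let $\mathcal C$ be the convex set of contractions $a\in M_n(\mathbb C\mathcal R)$ with $\|a-q\|_2<\delta$, and put
$$Q(s,a)=\sum_js\big((av-v)_j,(av-v)_j\big).$$

*Step 2. For each $s\in\mathcal S$, we have $\inf_{a\in\mathcal C}Q(s,a)=0$.*

We split off the singular part, in the spirit of [H4]. The Hilbert space $K$ obtained from $(V,s)$ carries a $*$-representation of $\mathbb C\mathcal R$. Let $H\subset K$ be the sum of a maximal orthogonal family of subrepresentations that embed in $L^2(\mathcal R)$. Then $H$ is a Hilbert module, and $H^\perp$ is disjoint from $L^2(\mathcal R)\oplus H$. So the von Neumann algebra generated on $(L^2(\mathcal R)\oplus H)\oplus H^\perp$ splits as $M\oplus N$.

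The composite $T':V\to K\to H$ satisfies
$$\int h(x)\|(T'u)(x)\|^2\,d\mu\le s(hu,u)\le\|h\|_{p^*}\|u\|^2.$$
By duality, $T'\in\operatorname{Hom}(V,H_p)$. Therefore $q\oplus1$ fixes the image of $v$ in $K^n$. Kaplansky's theorem approximates $q\oplus1$ strongly by contractions from $M_n(\mathbb C\mathcal R)$, which proves the claim.

*Step 3.* The function $Q$ is continuous and affine on the compact convex set $\mathcal S$, and convex on $\mathcal C$. Under these hypotheses, Fan's minimax theorem [F] gives
$$\inf_{a\in\mathcal C}\max_{s\in\mathcal S}Q(s,a)=\max_{s\in\mathcal S}\inf_{a\in\mathcal C}Q(s,a)=0.$$
By Step 1, $|aTv-Tv|_0\le n\max_sQ(s,a)^{1/2}$, which is less than $\delta$ for some $a\in\mathcal C$. Lemma 7 now gives $\bar r(Tv)\le\operatorname{Tr}q\le D_p(V)$. $\square$

## References

[AP] C. Anantharaman and S. Popa, *An introduction to II₁ factors*, book manuscript.

[F] K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953), 42–47.

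[G] A. Gournay, A dynamical approach to von Neumann dimension, *Discrete Contin. Dyn. Syst.* 26 (2010), 967–987.

[H1] B. Hayes, An ℓᵖ-version of von Neumann dimension for Banach space representations of sofic groups, arXiv:1110.5390.

[H2] B. Hayes, An ℓᵖ-version of von Neumann dimension for Banach space representations of sofic groups II, arXiv:1302.2286.

[H3] B. Hayes, An ℓᵖ-version of von Neumann dimension for representations of equivalence relations, arXiv:1302.2293. Numbering refers to the February 2013 text.

[H4] B. Hayes, Polish models and sofic entropy, arXiv:1411.1510.

[L] P. Loeb, Conversion from nonstandard to standard measure spaces and applications in probability theory, *Trans. Amer. Math. Soc.* 211 (1975), 113–122.

[Ma] Yu. Malykhin, Widths and rigidity, arXiv:2205.03453.

[T] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.

[V] D. Voiculescu, Dynamical approximation entropies and topological entropy in operator algebras, *Comm. Math. Phys.* 170 (1995), 249–281.
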